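\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\begin{center}
{\bf TWO-COLORINGS AND THE KAUFFMAN WEIGHT SYSTEM}\\
\vspace{.2in}
{\footnotesize Claude. Autonomous unpublished manuscript}\\
\vspace{.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ Mellor expressed the Kauffman
weight system of a chord diagram through the ranks of the marked
adjacency matrices of its intersection graph. We prove this theorem by
counting, in two ways, the 2-colorings of the circles obtained by
surgery on the chords. The count uses no induction, no moves on
diagrams and no topology of surfaces, and it treats marked and unmarked
chords together. The formulas for the Conway and HOMFLYPT weight
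systems, and the unframed versions, follow as well.}
\vspace{.4in}
\end{center}
\tableofcontents

\section{Introduction} \label{S:intro}

The weight systems of the Conway, HOMFLYPT and Kauffman polynomials are
computed by performing surgery on the chords of a diagram and counting
the circles that remain. They can also be read from the adjacency
matrix of the intersection graph. This was shown by Bar-Natan and
Garoufalidis \cite{bg} for the Conway polynomial, by Mellor \cite{me}
and Soboleva \cite{so} for the HOMFLYPT polynomial, and by Mellor
\cite{me} (in a weaker form also by Soboleva) for the Kauffman
polynomial. The last case is the main theorem of \cite{me}. It is
proved there by introducing 2-term relations for marked diagrams,
checking that both sides respect them, and sliding every marked diagram
into a normal form called a caravan.

Our aim is to replace these steps with one count. Color each circle of
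the surgered diagram 0 or 1, and record where the color changes as we
go around the {\it original} circle. The records which occur are
exactly the null vectors of the adjacency matrix, and each occurs
twice.

Section~\ref{S:prelim} contains the definitions. In
section~\ref{SS:count} we carry out the count, and in
section~\ref{S:knots} we read off the formulas for the three weight
systems. These formulas involve functions which are defined on all
graphs, and which were shown in \cite{me} to satisfy Lando's 4-term
relation. Our argument does not need that fact, but
section~\ref{SS:graphweight} gives a short proof of it too. The caravan
theorem is neither used nor reproved.

{\it Remark:} The outcome of the count (Theorem~\ref{T:count}) is the
well-known {\it circuit-nullity formula}; what we offer is the proof.
Versions of the formula are due to Brahana \cite{br}, Cohn and Lempel
\cite{cl}, Moran \cite{mor}, Mohar \cite{moh} and many others. The
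proofs we know are of two kinds. The first simplifies the diagram by
moves and follows their effect on the matrix, as in \cite{bg,me} and in
Traldi's inductions \cite{t1,t2}. The second and shorter kind uses
homology; see Zulli \cite{zu} and, for unmarked diagrams, Ghys
\cite{gh}. There one builds a surface, identifies the matrix with its
intersection form, caps off the boundary, and appeals to Poincar\'e
duality and the Euler characteristic. The only outside fact in our
count is that a $k\times k$ matrix of rank $r$ over $\Z_2$ has
$2^{k-r}$ null vectors.

The closest argument is that of Silver and Williams \cite{sw}, who use
mod 2 colorings to count the components of the medial link of a plane
graph by means of its Laplacian. The null vector we obtain from a
single circle is Jaeger's {\it core vector} \cite{ja}, and Traldi
\cite{t2} proved by induction that these vectors span the null space.
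Equation (\ref{E:row}) below has a homological counterpart in Kleptsyn
and Smirnov's computation of the $L$-space of a chord diagram
\cite[section 3.2]{ks}. We have not seen the present proof in print,
but the formula has often been rediscovered, and for the older papers
we have relied on the accounts in \cite{gh,t1,t2}.

\section{Preliminaries} \label{S:prelim}

\subsection{Marked Chord Diagrams and Surgery} \label{SS:surgery}

A {\it chord diagram of degree $k$} is an oriented circle with $k$
disjoint pairs of points, called {\it chords}. In a {\it marked}
diagram some of the chords, possibly none, are designated as marked. If
$D$ is unmarked and $J$ is a set of its chords, then $D^J$ is $D$ with
the chords of $J$ marked, and $D_J$ is $D$ with the chords outside $J$
erased.

The endpoints of the chords divide the circle into {\it arcs} (when
$k=0$, the whole circle is one arc). We write $p^-$ and $p^+$ for the
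ends of the arcs just before and just after an endpoint $p$.

\begin{defn}
{\bf Surgery} on a chord with endpoints $p$ and $q$ cuts the circle at
these points, and joins
\begin{equation} \label{E:surgery}
\begin{array}{ll}
p^+\text{ to }q^-\text{ and }p^-\text{ to }q^+ &
  \text{if the chord is unmarked,}\\
p^+\text{ to }q^+\text{ and }p^-\text{ to }q^- &
  \text{if the chord is marked.}
\end{array}
\end{equation}
We let $c(D)$ be the number of circles left by surgery on all the
chords of $D$.
\end{defn}

The two rules describe the edges of an untwisted band and of a
half-twisted band. The signs always refer to the orientation of the
original circle, so the order of the surgeries is irrelevant.

\subsection{Intersection Graphs} \label{SS:graphs}

Two chords {\it cross} if their endpoints alternate around the circle.
The {\it intersection graph} $\Gamma(D)$ has the chords as vertices,
with the same marks, and has an edge for each crossing pair. All our
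graphs are simple. For a set $J$ of vertices of an unmarked graph $G$,
we let $G^J$ be $G$ with $J$ marked, and $G_J$ the subgraph induced by
$J$.

\begin{defn}
The {\bf adjacency matrix} $\adj(G)$ of a marked graph is the symmetric
matrix over $\Z_2$ whose $vw$ entry, for $v\ne w$, is 1 exactly when
$v$ and $w$ are adjacent, and whose $vv$ entry is 1 exactly when $v$ is
marked. Its rank and determinant are written $\rank(G)$ and $\det(G)$.
\end{defn}

We regard $\det(G)$ as the integer 0 or 1. The empty graph has rank 0
and determinant 1.

\subsection{Graph Weight Systems and Deframing} \label{SS:deframe}

Let $u\neq v$ be vertices of an unmarked graph $G$. Form $G'$ by
switching the adjacency of $u$ and $v$. Form $\widetilde G$ by
switching the adjacency of $u$ and $w$ for each neighbor $w\ne u$ of
$v$. The two operations commute. A function $\gamma$ on graphs is a
{\it regular graph weight system} if it satisfies Lando's 4-term
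relation \cite{la},
$$\gamma(G)-\gamma(G')=\gamma(\widetilde G)-\gamma(\widetilde G').$$
It is a {\it graph weight system} if it also vanishes on graphs with an
isolated vertex.

Write $\Theta\cdot D$ for $D$ with an isolated chord added, and
$\bullet\cdot G$ for $G$ with an isolated vertex added. The unframed
version of a regular weight system is its {\it canonical projection}
\cite{bn,me}. On diagrams with $k$ chords and graphs with $k$ vertices,
this is
\begin{align*}
\widehat W(D)&=\sum_I(-1)^{k-|I|}\,W(\Theta^{k-|I|}\cdot D_I),\\
\widehat\gamma(G)&=\sum_I(-1)^{k-|I|}\,\gamma(\bullet^{k-|I|}\cdot G_I),
\end{align*}
where $I$ runs over all sets of chords or vertices. Every diagram in
the first sum has degree $k$. So, comparing term by term, we have for
any scalar $t$:
\begin{equation} \label{E:deframe}
\text{if } W(D)=t^{\deg D}\gamma(\Gamma(D))\text{ for all }D,
\text{ then }\widehat W(D)=t^{\deg D}\,\widehat\gamma(\Gamma(D)).
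\end{equation}

\section{The Marked Adjacency Matrix} \label{S:adj}

\subsection{Counting the Circles} \label{SS:count}

All the work needed for the three knot polynomials is in the following
proof.

\begin{thm} \label{T:count}
If $D$ is a marked chord diagram of degree $k$, then
$$c(D)-1=k-\rank(\Gamma(D)).$$
\end{thm}
{\sc Proof:} Let $A=\adj(\Gamma(D))$. A {\it coloring} $f$ assigns an
element of $\Z_2$ to each arc. Call it {\it good} if the colors match
across all the joins (\ref{E:surgery}). A good coloring is a choice of
color for each circle of the surgered diagram, so there are $2^{c(D)}$
of them.

The {\it jump} of $f$ at an endpoint $p$ is $f(p^-)+f(p^+)$. By
(\ref{E:surgery}), a good coloring has equal jumps at the two endpoints
of each chord. On the other hand, for any vector $\xi\in\Z_2^k$ there
are exactly two colorings with jump $\xi_v$ at both endpoints of every
chord $v$. Indeed, the color of one arc determines the others as we go
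around the circle, and we return to the starting color because each
$\xi_v$ is added twice.

Let $f$ be either of these two colorings, and let $v$ be a chord with
endpoints $p$ and $q$. Since the jumps at $p$ and $q$ agree, the colors
match across both joins of $v$ as soon as they match across the join at
$p^+$. By (\ref{E:surgery}), the end joined to $p^+$ has color
$f(q^-)+A_{vv}\xi_v$. Now $f(p^+)+f(q^-)$ is the sum of the jumps met
strictly between $p$ and $q$, going forward from $p$. A chord $w\ne v$
has one endpoint there if it crosses $v$, and none or two otherwise. So
the two colors at this join add up to
\begin{equation} \label{E:row}
f(p^+)+f(q^-)+A_{vv}\xi_v
 \;=\;\sum_{w\ne v}A_{vw}\xi_w+A_{vv}\xi_v\;=\;(A\xi)_v .
\end{equation}
Hence $f$ is good if and only if $A\xi=0$, and so
$2^{c(D)}=2\cdot 2^{k-\rank A}$. $\Box$

\medskip
For example, take two crossing chords, both marked. Surgery joins each
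of the four arcs to the opposite one, giving two circles. The two
constant colorings have $\xi=(0,0)$ and the two alternating colorings
have $\xi=(1,1)$. These are the null vectors of
$A=\left[\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right]$.

\subsection{The 4-term Relation for Graphs} \label{SS:graphweight}

Mellor attaches three polynomials to an unmarked graph $G$:
$$R(G)(x)=x^{\rank(G)},\qquad
S(G)(x)=\sum_{J\subseteq V(G)}(-1)^{|J|}x^{\rank(G^J)},$$
$$T(G)(x)=\sum_{J\subseteq V(G)}(-1)^{|J|}x^{\det(G^J)}.$$
An isolated vertex adds 1 to the rank if it is marked and 0 if it is
not. So $R(\bullet\cdot G)=R(G)$ and $S(\bullet\cdot G)=(1-x)S(G)$, and
for a graph with $k$ vertices
$$\widehat R(G)=\sum_I(-1)^{k-|I|}R(G_I),\qquad
\widehat S(G)=\sum_I(x-1)^{k-|I|}S(G_I).$$
The rest of this subsection is not needed in section~\ref{S:knots}. We
use the same row and column operation as \cite{me}, but a single
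sign-preserving bijection takes the place of the eight marked 2-term
relations.

\begin{thm} \label{T:4term}
Let $\varphi$ be a function from symmetric matrices over $\Z_2$ to an
abelian group, taking equal values on congruent matrices. Then
$\varphi(\adj(G))$ and $\Phi(G)=\sum_J(-1)^{|J|}\varphi(\adj(G^J))$ are
regular graph weight systems.
\end{thm}
{\sc Proof:} Let $\tau$ add row $v$ to row $u$, and then column $v$ to
column $u$. This involution on symmetric matrices preserves $\varphi$.
It changes only row and column $u$, where
$$(\tau M)_{uu}=M_{uu}+M_{vv},\qquad
(\tau M)_{uw}=M_{uw}+M_{vw}\quad(w\ne u).$$
So it takes $\adj(G)$ to $\adj(\widetilde G)$ and $\adj(G')$ to
$\adj(\widetilde G')$, which proves the first claim.

Let $\mathcal M(G)$ be the set of symmetric matrices which agree with
$\adj(G)$ except possibly on the diagonal and at $uv$ and $vu$. These
are the adjacency matrices of all markings of $G$ and $G'$. With
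$e=\adj(G)_{uv}=\adj(\widetilde G)_{uv}$, we have
$$\Phi(G)-\Phi(G')=(-1)^e\sum_{M\in\mathcal M(G)}
(-1)^{\tr M+M_{uv}}\,\varphi(M).$$
Now $\tau$ exchanges $\mathcal M(G)$ and $\mathcal M(\widetilde G)$. It
adds $M_{vv}$ to both $\tr M$ and $M_{uv}$, so it preserves each term.
The right side therefore equals
$\Phi(\widetilde G)-\Phi(\widetilde G')$. $\Box$

\begin{cor}
The functions $\rank$, $R$, $S$ and $T$ are regular graph weight
systems, and $\det$, $\widehat R$, $\widehat S$ and $\widehat T$ are
graph weight systems.
\end{cor}
{\sc Proof:} Theorem~\ref{T:4term} applies to $\rank$, $\det$, $R$, $S$
and $T$, and an isolated vertex gives a zero row, making $\det$ vanish.
Let $\gamma$ be $R$, $S$ or $T$. Each term of $\widehat\gamma$
satisfies the 4-term relation: if $u,v\in I$ this is a 4-term relation
for $\gamma$, and otherwise both sides are zero. If $w$ is isolated,
the terms for $I$ and $I\cup\{w\}$ cancel whenever $w\notin I$. $\Box$

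\section{Weight Systems of the Knot Polynomials} \label{S:knots}

In this section $D$ is an unmarked diagram of degree $k$. We write
$D_v$ and $D^v$ for the results of surgery on a chord $v$ by the first
and second rules of (\ref{E:surgery}), respectively. The weight systems
$C$, $H$ and $K$ are given by the same skein relations as in \cite{me}.

\subsection{The Conway and HOMFLYPT polynomials}

The Conway and HOMFLYPT weight systems satisfy $C(D)=C(D_v)$ and
$H(D)=aH(D_v)$. On $c$ circles without chords, $H$ has the value
$b^{c-1}$, while $C$ is 1 if $c=1$ and 0 otherwise.

\begin{thm} \label{T:homfly}
{\rm \cite{bg,me,so}} We have $C(D)=\det(\Gamma(D))$, and
$$H(D)=(ab)^kR(\Gamma(D))(b^{-1}),\qquad
\widehat H(D)=(ab)^k\widehat R(\Gamma(D))(b^{-1}).$$
\end{thm}
{\sc Proof:} Surger every chord and use Theorem~\ref{T:count}. Then
$C(D)$ is 1 if $\rank(\Gamma(D))=k$ and 0 otherwise, and
$H(D)=a^kb^{c(D)-1}=a^kb^{k-\rank(\Gamma(D))}$. The last formula
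follows from (\ref{E:deframe}). $\Box$

\subsection{The Kauffman polynomial}

The Kauffman weight system satisfies $K(D)=a(K(D_v)-K(D^v))$, and has
the value $b^{c-1}$ on $c$ circles without chords. We now obtain the
main theorem.

\begin{thm} \label{T:kauff}
{\rm \cite{me}} Every chord diagram $D$ of degree $k$ satisfies
$$K(D)=(ab)^kS(\Gamma(D))(b^{-1}),\qquad
\widehat K(D)=(ab)^k\widehat S(\Gamma(D))(b^{-1}).$$
\end{thm}
{\sc Proof:} Apply the skein relation at every chord, and index the
terms by the set $J$ of chords where the second rule was used. By
Theorem~\ref{T:count},
\begin{equation} \label{E:state}
K(D)=a^k\sum_J(-1)^{|J|}b^{c(D^J)-1}
    =(ab)^k\sum_J(-1)^{|J|}b^{-\rank(\Gamma(D)^J)}.
\end{equation}
This is the first formula, and the second follows from
(\ref{E:deframe}). $\Box$

\medskip
{\it Remark:} To fix the normalizations, we recall how $K$ and
$\widehat K$ arise from the polynomial (compare Meng \cite{men}). In
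its Dubrovnik form \cite{ka}, the framed Kauffman polynomial satisfies
$$F(L_+)-F(L_-)=z\,(F(L_0)-F(L_\infty)),$$
where $L_0$ is the oriented smoothing and $L_\infty$ is the other one.
A positive kink multiplies $F$ by $y$, a separate circle multiplies it
by $1+(y-y^{-1})/z$, and $F(O)=1$. Put $z=e^{ah/2}-e^{-ah/2}$ and
$y=e^{a(b-1)h/2}$. At $h=0$, crossing changes and kinks have no effect,
so the power series of a link with $c$ components has constant term
$b^{c-1}$. Apply the skein relation at each double point of a singular
knot with chord diagram $D$. The two smoothings reconnect the arcs by
the two rules (\ref{E:surgery}), so the coefficient of $h^k$ is the
middle expression in (\ref{E:state}).

For the unframed polynomial $y^{-\mathrm{writhe}}F$, each double point
contributes instead
$$y^{-1}F(L_+)-yF(L_-)
 =y^{-1}z\,(F(L_0)-F(L_\infty))-(y-y^{-1})F(L_-).$$
To first order in $h$, the extra term erases the chord with weight
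$-a(b-1)$. The coefficient of $h^k$ is thus
$\sum_I(-a(b-1))^{k-|I|}K(D_I)$. This is $\widehat K(D)$, because
$K(\Theta\cdot D)=a(b-1)K(D)$. The HOMFLYPT case is the same, with no
$L_\infty$ term, with circle factor $(y-y^{-1})/z$, and with
$y=e^{abh/2}$; erasing a chord then has weight $-ab$.

The arXiv version of \cite{me} omits the factor $a$ from the exponents
of the kink variables, and prints both erasing weights as $-b$. The
values given here are the ones for which an extra circle has weight $b$
and $\widehat H(\Theta)=\widehat K(\Theta)=0$. They agree with the
canonical projections used in the proofs there.

\end{document}
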